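\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill\rule{0.2em}{0.5em}\medskip}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On irreducible points in polyhedra:\\ a short proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a polytope of radius $k$ in $\RR^n$ described by $m$ linear inequalities.
Chirkov and Zolotykh showed that, for fixed $n$, only $O(m^{\lfloor n/2\rfloor}\log^{n-1}k)$ of its integer points are irreducible, that is, do not lie halfway between two others.
We give a short self-contained proof, with no loss in the explicit constants.
It rests on the fact that a real affine function takes only $O(n\log(nk))$ orders of magnitude on an integer cube of side $k$.
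We also give a direct proof of their bound $O(\log^{n-2}k)$ for the teaching dimension of threshold functions of $k$-valued logic.
\end{abstract}

\section{Introduction}

This paper is concerned with counting the irreducible points of a convex polyhedron $P\subseteq\RR^n$.
A point $x\in P\cap\ZZ^n$ is {\em irreducible} in $P$ if $2x-y\notin P$ for every $y\in P\cap\ZZ^n$ other than $x$.
The irreducible points include the vertices of the integer hull $P_I=\conv(P\cap\ZZ^n)$, and there may be others: the origin is irreducible in the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$ (cf.~\cite{CZ}).

Upper bounds were first sought for the vertices of $P_I$; see the surveys \cite{VC,Z}.
Shevchenko \cite{Sh} and Hayes and Larman \cite{HL} obtained them by sorting points according to the binary orders of magnitude of their coordinates and reflecting one point in another.
Morgan \cite{Mo} sharpened the result for knapsack polytopes.
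For $m$ inequalities with integer data of absolute value at most $\gamma$, and for fixed $n$, Cook, Hartmann, Kannan and McDiarmid \cite{CHKM} proved the bound $O(m^n\log^{n-1}\gamma)$.
Chirkov \cite{Ch97} lowered it to $O(m^{\lfloor n/2\rfloor}\log^{n-1}\gamma)$ by covering $P$ with simplexes.
As is pointed out in \cite{CZ}, the last two proofs use extremality, and so do not extend to irreducible points.
A matching lower bound for vertices, and hence for irreducible points, is given in \cite{Ch96}.

Let $E_k=\{0,1,\dots,k-1\}$, and let $N$ be the set of irreducible points of $P$.
The main result of Chirkov and Zolotykh \cite[Theorems 2 and 3]{CZ} says that, for fixed $n$,
\begin{equation}\label{eq:main}
|N|=O\bigl(m^{\lfloor n/2\rfloor}\log^{n-1}k\bigr)
\end{equation}
whenever $P$ is given by $m$ real inequalities and $P\cap\ZZ^n\subseteq E_k^n$.
For a polytope with integer data, $k$ may be replaced by $\gamma$.
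Their proof, the only one known to us, starts from a triangulation of $P$ and has four further steps:
\begin{enumerate}
\item each simplex is covered by parallelepipeds;
\item each parallelepiped is cut into cells, and a case analysis shows that a cell holds at most two irreducible points;
\item the integer coefficients describing all these pieces are estimated;
\item real inequalities are replaced by integer ones of controlled size, obtained from the extreme rays of an auxiliary cone.
\end{enumerate}

The proof given here needs none of these four steps.
Steps 3 and 4 serve to bound the {\em range} of the orders of magnitude of an affine function at integer points.
But only the {\em number} of orders that actually occur matters, and the pigeonhole principle bounds this number for arbitrary real coefficients (Lemma~\ref{l:layers}).
Steps 1 and 2 are replaced by one reflection in barycentric coordinates (Section~\ref{s:simplex}).
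Since the simplexes may now be arbitrary, we take those of the barycentric subdivision of a perturbed polytope (Section~\ref{s:cover}).
In Section~\ref{s:polytope} we deduce both forms of the theorem, check that the explicit bounds of \cite{CZ} follow, and observe that $k$ in (\ref{eq:main}) can be replaced by $|P\cap\ZZ^n|$.
The proof of (\ref{eq:main}) assumes only basic facts about faces of polytopes.

The ingredients have earlier sources.
Lemma~\ref{l:layers} is a version for $E_k^n$ of a lemma of Goemans published by Radzik \cite{Ra} (see \cite[Lemma 3.5]{DKNV}).
We prove it by the classical count of distinct subset sums; Kane, Lovett, Moran and Zhang \cite{KLMZ} apply a similar count to linear functions on a grid.
Of the $n+1$ barycentric coordinates, one costs no logarithm by Shevchenko's separation argument \cite{Sh}, and another costs none because it is large, as in Morgan's count \cite{Mo}.
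A double saving of this kind appears in the bound of \cite{ZC} for a subclass of threshold functions.
Lemma~\ref{l:cover} is an easy substitute for Chirkov's triangulation lemma (see \cite{VC}), and Lemma~\ref{l:vertices} and its proof are Seidel's \cite{Se}.
Our contribution is to combine these ideas so that neither parallelepipeds nor the arithmetic of the inequalities enter.

In \cite{CZ} the bound (\ref{eq:main}) is used to show that threshold functions on $E_k^n$ have teaching dimension $\Theta(\log^{n-2}k)$, as conjectured in \cite{ZC}.
In Section~\ref{s:teaching} we prove the upper bound directly, without (\ref{eq:main}) and without the results of \cite{ZC}.

\paragraph{Notation}
Logarithms are to base $2$, and $e_1,\dots,e_n$ are the unit vectors.
We assume $k\ge2$ and $n\ge2$; for $n=1$ there are at most two irreducible points. We put
$$
L=1+2n\log(nk).
$$
A polytope is a bounded polyhedron.
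An $n$-dimensional polytope is {\em simple} if each vertex lies on exactly $n$ facets.
In that case the faces through a vertex correspond to the subsets of these $n$ facets, and any $j$ of the $n$ edges at the vertex span a $j$-dimensional face.

\section{Irreducible points in simplexes}\label{s:simplex}

We begin with the case of a simplex, whose vertices may be any real points.

\begin{lemma}\label{l:layers} {\rm (cf.~\cite{Ra,KLMZ})}
Let $\ell$ be a real affine function that is nonnegative on a set $X\subseteq E_k^n$.
Then $X$ can be partitioned into at most $L$ {\em layers} so that $\ell(y)\le2\ell(x)$ for all $x,y$ in the same layer.
\end{lemma}

\begin{proof}
Choose a point of $X$ at which $\ell$ is least, and form a layer of all points where $\ell$ is at most twice this value.
Remove the layer and repeat until nothing is left.
The chosen points $x^{(0)},\dots,x^{(t)}$ satisfy $\ell(x^{(i+1)})>2\ell(x^{(i)})$.
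As $\ell(x^{(0)})\ge0$, the numbers $d_i=\ell(x^{(i)})-\ell(x^{(0)})$ satisfy $d_1>0$ and $d_{i+1}>2d_i$.
So each of $d_1,\dots,d_t$ exceeds the sum of its predecessors, and their $2^t$ subset sums are distinct.
These sums are the values of the linear part of $\ell$ at the vectors
$$
\sum_{i\in I}\bigl(x^{(i)}-x^{(0)}\bigr)\qquad(I\subseteq\{1,\dots,t\}),
$$
which are therefore distinct too.
Adding $tx^{(0)}$ turns each of them into a sum of $t$ points of $X$, repetitions allowed.
Hence the set $X_t$ of all such sums satisfies
\begin{equation}\label{eq:sums}
2^t\le|X_t|.
\end{equation}
Put $u=t/n$. If $u\ge4$, then $|X_t|\le(tk)^n$ gives $2^u\le unk\le2^{u/2}nk$, so $u\le2\log(nk)$.
The last inequality also holds if $u<4$, because $nk\ge4$. Thus $t+1\le L$.
\end{proof}

\begin{theorem}\label{t:simplex}
An $n$-dimensional simplex $S$ with $S\cap\ZZ^n\subseteq E_k^n$ has at most $n(n+1)L^{n-1}$ irreducible points.
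\end{theorem}

\begin{proof}
Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates of $S$.
They are affine functions with sum $1$, and $S$ is the set where all of them are nonnegative.
At each point of $S$ one of them is at least $1/(n+1)\ge2^{-n}$.
By symmetry it suffices to show that at most $nL^{n-1}$ irreducible points have $\lambda_0\ge2^{-n}$.

Label such a point $x$ by an index $j\in\{1,\dots,n\}$ with $2^{-j}\le\lambda_0(x)\le2^{1-j}$, together with the layers of $X=S\cap\ZZ^n$ that contain $x$ for the functions $\lambda_1,\dots,\lambda_{n-1}$.
By Lemma~\ref{l:layers} there are at most $nL^{n-1}$ labels.
Suppose two distinct irreducible points have the same label, and name them $x,y$ so that $\lambda_n(y)\le\lambda_n(x)$. Then
$$
\lambda_i(2x-y)=2\lambda_i(x)-\lambda_i(y)\ge0\qquad(i=0,1,\dots,n).
$$
Hence $2x-y\in S$, contrary to the irreducibility of $x$.
\end{proof}

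\section{Cover of a polytope by simplexes}\label{s:cover}

Our simplexes may stick out of the polytope, as long as they gain no integer points.
Let $\xi_n(m)$ be the largest number of vertices of a simple $n$-dimensional polytope with at most $m$ facets.

\begin{lemma}\label{l:vertices} {\rm \cite{Se}}
$\xi_n(m)\le2\binom{m}{\lfloor n/2\rfloor}$.
\end{lemma}

\begin{proof}
Fix a linear function with distinct values at the vertices.
At each vertex there are $\lceil n/2\rceil$ edges that all go up or all go down.
The vertex is the lowest or the highest point of the face spanned by these edges, and this face is an intersection of $\lfloor n/2\rfloor$ facets.
\end{proof}

\begin{lemma}\label{l:cover}
Let $P=\{x\in\RR^n:~Ax\le b\}$ be a nonempty polytope, where $A\in\RR^{m\times n}$, $b\in\RR^m$.
There is a family of at most $n!\,\xi_n(m)$ simplexes of dimension $n$ whose union has the same integer points as $P$.
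\end{lemma}

\begin{proof}
For $\varepsilon\in(0,1]^m$ the set $Q=\{x:~Ax\le b+\varepsilon\}$ is an $n$-dimensional polytope.
The largest of these polytopes has finitely many integer points, and each of those outside $P$ violates some inequality of $Ax\le b$.
So $Q\cap\ZZ^n=P\cap\ZZ^n$ for all small $\varepsilon$.
Any $n+1$ of the equations $Ax=b+\varepsilon$ have a common solution only when $\varepsilon$ lies in a proper affine subspace of $\RR^m$.
Take a small $\varepsilon$ outside these finitely many subspaces. Then $Q$ is simple.

Let $c(F)$ be the average of the vertices of a face $F$.
To each chain of faces $F_0\subset\dots\subset F_n=Q$ with $\dim F_i=i$ assign the $n$-dimensional simplex $\conv\{c(F_0),\dots,c(F_n)\}$.
The union of these simplexes is $Q$, by induction on the dimension, since every point of a face $F$ with $\dim F\ge1$ lies on a segment from $c(F)$ to a facet of $F$.
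A chain is determined by the vertex $F_0$ and an ordering of the $n$ facets through it, so there are at most $n!\,\xi_n(m)$ chains.
\end{proof}

\section{Irreducible points in an arbitrary polytope}\label{s:polytope}

It remains to multiply the bounds of the last two sections.

\begin{theorem}\label{t:real}
Let $P\subseteq\RR^n$ be a nonempty polytope given by $m$ real linear inequalities, with $P\cap\ZZ^n\subseteq E_k^n$.
The set $N$ of its irreducible points satisfies
\begin{equation}\label{eq:bound}
|N|\le n\,(n+1)!\;\xi_n(m)\,\bigl(1+2n\log(nk)\bigr)^{n-1}.
\end{equation}
If $P$ is not assumed bounded, the same holds with $m+2n$ in place of $m$.
\end{theorem}

\begin{proof}
An irreducible point of $P$ lies in one of the simplexes $S$ of Lemma~\ref{l:cover}.
It is irreducible in $S$, because $S\cap\ZZ^n\subseteq P\cap\ZZ^n$.
Now apply Theorem~\ref{t:simplex} to each simplex.
If $P$ is unbounded, first add the inequalities $0\le x_j\le k-1$.
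\end{proof}

By Lemma~\ref{l:vertices}, this completes the proof of (\ref{eq:main}).
The version for integer data is a special case.

\begin{corollary}\label{c:integer}
Let $P=\{x\in\RR^n:~Ax\le b\}$ be a nonempty polytope, where the entries of $A\in\ZZ^{m\times n}$ and $b\in\ZZ^m$ are bounded in absolute value by $\alpha\ge1$ and $\beta\ge1$ respectively.
Put $R=\alpha^{n-1}\beta n^{n/2}$. Then {\rm(\ref{eq:bound})} holds with $k=2\lfloor R\rfloor+1$.
In particular, $|N|=O\bigl(m^{\lfloor n/2\rfloor}\log^{n-1}(2\alpha\beta)\bigr)$ for fixed $n$.
\end{corollary}

\begin{proof}
By Cramer's rule and Hadamard's inequality the vertices of $P$ lie in $[-R,R]^n$.
So an integer translation moves $P\cap\ZZ^n$ into $E_k^n$.
\end{proof}

Let us check that nothing is lost in the constants.
By McMullen's upper bound theorem \cite{Mc}, which is needed only for this comparison,
$$
\xi_n(m)=\binom{m-\lceil n/2\rceil}{\lfloor n/2\rfloor}+\binom{m-\lfloor n/2\rfloor-1}{\lceil n/2\rceil-1},
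$$
so the symbol has the same meaning as in \cite{CZ}.
The bound proved there for integer data is
\begin{equation}\label{eq:old}
2\,(n+1)!\;\xi_n(m)\binom{n^2-2}{n-1}H^{n-1},
\end{equation}
where $H=3+2\log(1+\frac23D)$ and $D=\alpha^{n^2}\beta^nn^{n^2/2+n+1}$.
For real data it is (\ref{eq:old}) with $m+2n$ in place of $m$ and with
$$
\alpha=2^{-n}(k-1)^{n-1}(n+1)^{\frac{n+1}2}\ge1,\qquad
\beta=2^{-n-1}(k-1)^n(n+2)^{\frac{n+2}2}\ge k.
$$
In both cases $k\le3R$ and $nR\ge4$, so $(nk)^n\le(nR)^{2n}\le D^2$ and $L\le1+4\log D\le2H$.
Also $n2^{n-1}\le2n^{n-1}\le2\binom{n^2-2}{n-1}$, because $n^2-2\ge n(n-1)$.
Hence the bound (\ref{eq:bound}) never exceeds (\ref{eq:old}).

The same proof gives a bound that involves neither the radius nor the coefficients.

\begin{theorem}\label{t:count}
Let $n$ be fixed. A polytope in $\RR^n$ given by $m$ real linear inequalities and containing $M\ge2$ integer points has $O(m^{\lfloor n/2\rfloor}\log^{n-1}M)$ irreducible points.
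\end{theorem}

\begin{proof}
We used $k$ only to estimate $|X_t|$ in (\ref{eq:sums}), where $X=S\cap\ZZ^n$ and $|X|\le M$.
We now use instead the parity argument of Eisenbrand and Shmonin \cite{ES}.
Write a point of $X_t$ as a sum of $t$ points of $X$ with the least possible sum of squared Euclidean norms.
Summands that are congruent modulo $2$ are equal, since otherwise we could replace both by their midpoint, which lies in $X$.
So each of the $2^n$ residue classes contributes either nothing or one point with a multiplicity between $1$ and $t$.
Thus $2^t\le|X_t|\le(1+tM)^{2^n}$, and $L$ may be replaced by $O(\log M)$ throughout.
\end{proof}

\section{A direct bound for the teaching dimension}\label{s:teaching}

We turn to the second result of \cite{CZ}.
A {\em threshold function} is a map $f:E_k^n\to\{0,1\}$ whose zeros are exactly the solutions in $E_k^n$ of some real inequality $\sum_{j=1}^na_jx_j\le a_0$.
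A {\em teaching set} for $f$ is a subset of $E_k^n$ on which no other threshold function agrees with $f$.
A point is {\em essential} for $f$ if changing $f$ at this point alone gives a threshold function.
We use the known fact that the essential points form the unique minimal teaching set of $f$ \cite{SZ,ZS}.
The {\em teaching dimension} $\sigma(n,k)$ is the largest size of this set over all threshold functions $f$.

\begin{theorem}\label{t:teaching}
$\sigma(n,k)\le2^{n+1}n(n+1)(6+\log n)(1+\log k)^{n-2}$.
\end{theorem}

\begin{proof}
Fix $f$ and $\nu\in\{0,1\}$.
Let $G$ be the set of essential points $x$ with $f(x)=\nu$ and $2x_j\le k-1$ for all $j$.
The reflections $x_j\mapsto k-1-x_j$ preserve the class of threshold functions, so it suffices to prove that
\begin{equation}\label{eq:G}
|G|\le n(n+1)(6+\log n)(1+\log k)^{n-2}.
\end{equation}
We use the following consequence of convexity: a threshold function that takes the same value at two points takes this value at their midpoint, if the midpoint is an integer point.

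For $x\in G$ let $s_j=s_j(x)$ be the number of binary digits of $x_j$.
Thus $s_j=0$ if $x_j=0$, and $2^{s_j-1}\le x_j<2^{s_j}$ otherwise.
Each $s_j$ takes at most $1+\log k$ values. Put $s(x)=(s_1,\dots,s_n)$.

First we show that $s(y)\le s(x)$, taken componentwise, is impossible for distinct $x,y\in G$ (cf.~\cite[Corollary 1]{CZ}).
Indeed, it would give $y\le2x$, so $z=2x-y\in E_k^n$.
If $f(z)=\nu$, then changing $f$ at $x$ violates the midpoint property.
If $f(z)\ne\nu$, then changing $f$ at $y$ violates it.

Next we find one linear relation among the $s_j$.
After a slight increase of $a_0$ and a smaller perturbation of all coefficients, we may assume that $a_0,\dots,a_n$ are nonzero.
Put $x_0=1$ and $s_0=1$.
For distinct $p,q\in\{0,\dots,n\}$ let $D_{pq}$ consist of $0$, $1$ and the integers $d$ with
$$
-1<d-\log|a_q/a_p|<\log(2n)+1 .
$$
Then $|D_{pq}|\le6+\log n$.
We claim that each $x\in G$ has $s_p-s_q\in D_{pq}$ for some $p\ne q$.

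If $x_q\le1$ for some $q\ge1$, take $p=0$.
Otherwise both points $x\pm e_1$ lie in $E_k^n$, and $f$ takes different values at them because $x$ is essential.
With $u_j=|a_j|x_j$ this gives
$$
\Bigl|\sum_{j=1}^na_jx_j-a_0\Bigr|\le|a_1|\le\frac{u_1}2 .
$$
Let $u_p\ge u_q$ be the two largest of $u_0,\dots,u_n$.
The triangle inequality yields $u_p\le nu_q+u_p/2$, so $1\le u_p/u_q\le2n$.
The claim follows, since $s_p-s_q$ differs by less than $1$ from $\log(x_p/x_q)=\log|a_q/a_p|+\log(u_p/u_q)$.

Finally, fix $p$, $q$ and $d\in D_{pq}$, and a two-element set $J\subseteq\{1,\dots,n\}$ containing $\{p,q\}\setminus\{0\}$.
Suppose $x,y\in G$ both satisfy $s_p-s_q=d$, and $s_j(x)=s_j(y)$ for all $j\notin J$.
Then $s(x)-s(y)$ is a multiple of $e_p+e_q$ if $p,q\ge1$, and a multiple of a unit vector otherwise.
So $s(x)$ and $s(y)$ are comparable, and $x=y$.
Hence each triple $(p,q,d)$ accounts for at most $(1+\log k)^{n-2}$ points of $G$, which proves (\ref{eq:G}).
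\end{proof}

Shevchenko and Zolotykh \cite{SZ,ZS} proved that $\sigma(n,k)=\Omega(\log^{n-2}k)$ for fixed $n\ge2$.
Together with Theorem~\ref{t:teaching} this recovers the order of growth.

\begin{corollary} {\rm \cite{CZ}}
If $n\ge2$ is fixed, then $\sigma(n,k)=\Theta(\log^{n-2}k)$ as $k\to\infty$.
\end{corollary}

\end{document}
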